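\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title[Lie identities and exponents]{Lie identities do not bound the exponent of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D15, 20F40, 20F12, 17B50}
\keywords{Exponent, commutator, finite $p$-group, polynomial identity, divided powers}
\begin{abstract}
\noindent
We show that every finite $p$-group is a section of a finite $p$-group that is a product of elementary abelian normal subgroups and whose restricted Lie algebra satisfies $a^{[p^2]}=0$. Hence Zelmanov's theorem on groups whose Lie algebra satisfies a polynomial identity has no version that bounds the exponent independently of the number of generators. For $d$-generator finite $p$-groups with the law $[x,y]^q=1$, we show that the exponent of the derived subgroup grows at most polynomially in $d$, and that it can be as large as $q^2/p^5$.
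\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}
\noindent
Let $G$ be a finite group in which every commutator has order dividing $q$. It is conjectured that $\exp G'$ is bounded in terms of $q$ only; this is the case $w=[x,y]$ of a conjecture recorded by Khukhro and Shumyatsky \cite{KS14}. For $q=2$, Macdonald \cite{Mac61} proved that $\exp G'$ divides $4$. The focal subgroup theorem reduces the problem to $p$-groups; see \cite{Shu12} for a reduction that covers all multilinear commutator words.

The main tool for $p$-groups is the Zassenhaus filtration and the restricted Lie algebra attached to it,
$$D_c(G)=\prod_{ip^j\ge c}\gamma_i(G)^{p^j},\qquad L_p(G)=\bigoplus_{c\ge 1}D_c(G)/D_{c+1}(G),$$
see \cite[Chapters 11 and 12]{DDMS}. A subset of a group is {\it commutator-closed} if it contains the commutator of any two of its elements. We recall three results.

\begin{theorem}[\cite{WZ92,Zel17,Shu99}]
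\label{t:known}
Let $q$ be a power of a prime $p$.
\begin{enumerate}
\item If a group $G$ satisfies a non-trivial law, then $L_p(G)$ satisfies a non-zero multilinear Lie identity.
\item Let a finite $p$-group $G$ be generated by $d$ members of a commutator-closed set of elements of order dividing $q$. If $L_p(G)$ satisfies a non-zero multilinear Lie identity $f$, then $|G|$ is bounded in terms of $d$, $q$ and $f$.
\item If a residually finite group $G$ satisfies $[x,y]^q=1$, then $G'$ is locally finite.
\end{enumerate}
\end{theorem}

The second item is the usual group-theoretic consequence of Zelmanov's nilpotency theorem. The order of $G$ must depend on $d$, but there is no evident reason why its exponent should. This leads to the following Lie-theoretic form of the problem.

\begin{question}
\label{q:lie}
In Theorem \ref{t:known}\,(2), is $\exp G$ bounded in terms of $q$ and $f$ only?
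\end{question}

In view of Theorem \ref{t:known}\,(1), a positive answer applied to $G'$ would prove the conjecture. Bounds independent of the number of generators do exist in related settings. Kemer \cite{Kem93} proved that every associative PI-algebra of characteristic $p$ satisfies $\sum_{\sigma\in S_n}x_{\sigma(1)}\cdots x_{\sigma(n)}=0$ for some $n$, and Burns and Medvedev \cite{BM03} obtained uniform bounds for laws that force virtual nilpotence. Lie identities also underlie the recent proof by Peng and Yang \cite{PY26} that periodic profinite groups have finite exponent.

We answer Question \ref{q:lie} in the negative for every prime.

\begin{theorem}
\label{t:main}
Every finite $p$-group is isomorphic to a section of a finite $p$-group $G$ with the following properties:
\begin{enumerate}
\item $G$ is a product of elementary abelian normal subgroups,
\item $D_c(G)=\gamma_c(G)$ for all $c$,
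\item $a^{[p^2]}=0$ for all $a\in L_p(G)$, homogeneous or not,
\item $L_p(G)$ satisfies the standard identity
$$\sum_{\sigma\in S_4}\sgn(\sigma)[a_0,a_{\sigma(1)},a_{\sigma(2)},a_{\sigma(3)},a_{\sigma(4)}]=0.$$
\end{enumerate}
\end{theorem}

The union of the subgroups in (1) is a normal commutator-closed generating set of elements of order dividing $p$. Thus the answer to Question \ref{q:lie} is negative already for $q=p$ and an identity of degree $5$. The closest earlier result known to us is the theorem of Leedham-Green and Weiss that every finite $p$-group embeds in the Nottingham group, see Camina \cite{Cam97}. That group also has a Lie algebra of vector fields, but it is infinite and finitely generated, and its Lie algebra is not nil of bounded index.

\begin{corollary}
\label{c:free}
For every prime $p$ there exist
\begin{enumerate}
\item a locally finite, residually finite $p$-group that satisfies no non-trivial law, although the Lie ring of its lower central series is $p^2$-Engel;
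\item a pro-$p$ group that contains a non-abelian free pro-$p$ subgroup, although its restricted Lie algebra satisfies $a^{[p^2]}=0$.
\end{enumerate}
\end{corollary}

We do not settle the conjecture on commutators itself. The groups of Theorem \ref{t:main} satisfy no common law, so they are not counterexamples to it. They show that a proof cannot rest only on the hypotheses of Theorem \ref{t:known}\,(2). On the conjecture we prove the following estimates. Write $E(q,d)$ for the supremum of $\exp G'$ over the $d$-generator finite $p$-groups $G$ that satisfy $[x,y]^q=1$.

\begin{theorem}
\label{t:bounds}
Let $q$ be a power of $p$.
\begin{enumerate}
\item There is $C=C(q)$ such that $E(q,d)\le q\,C^{\lceil\log_2d\rceil}$ for all $d$.
\item If $q\ge p^4$, then $E(q,6)\ge q^2/p^5$.
\end{enumerate}
\end{theorem}

The groups of Theorem \ref{t:main} consist of automorphisms of a divided power algebra in one variable, with coefficients in a ring generated by elements of square zero. Such coefficients are a standard device in Burnside-type problems, see \cite{Zel17,PY26}. Since there is only one variable, the Lie identities are easy to check. The group, however, can treat high divided powers as further variables. A long product of infinitesimal translations shifts them independently of each other, while the remaining generators leave them constant on a suitable subquotient. This allows us to pass from a group $H$ of our family to $H\wr C_p$, and Theorem \ref{t:main} follows by iteration. The proof of Theorem \ref{t:bounds}\,(2) uses a central extension with a prescribed power map, following an idea of Malestein and Putman \cite{MP19}.

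\section{Preliminaries}
\label{s:prelim}

\subsection{Divided powers}
\label{ss:dp}

Let $O$ be the commutative $\F$-algebra with basis $x^{(a)}$, $a\ge 0$, and multiplication
$$x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}.$$
It has a derivation $\partial$ with $\partial 1=0$ and $\partial x^{(a)}=x^{(a-1)}$ for $a\ge 1$. Binomial coefficients will be evaluated by Lucas' theorem without further mention.

Let $M\ge p$ be a power of $p$. The elements $x^{(a)}$ with $a<M$ span a $\partial$-invariant subalgebra $O_M$, and the elements $x^{(sM)}$ with $s\ge 0$ span a subalgebra $Y_M$. For $a<M$ we have $x^{(a)}x^{(sM)}=x^{(a+sM)}$, hence $O=O_M\otimes Y_M$. If $y\in Y_M$, $u\in O_M$ and $1\le a<M$, then
\begin{equation}
\label{eq:der}
\partial^M(uy)=u\,\partial^My,\qquad \partial(x^{(a)}y)=x^{(a-1)}y,\qquad \partial y\in x^{(M-1)}Y_M.
\end{equation}

\subsection{The groups $G(n,N)$}
\label{ss:groups}

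Put
$$R=\F[e_1,e_2,\ldots]/(e_1^2,e_2^2,\ldots),\qquad A=R\otimes O.$$
Let $\m$ be the ideal of $R$ generated by all $e_i$, and $R_n$ the subalgebra generated by $e_1,\ldots,e_n$. For a finite set $S$ of indices write $e_S=\prod_{i\in S}e_i$. We grade $A$ by the degree in the $e_i$, and extend $\partial$ to $A$ by $R$-linearity. For $f\in A$, the operator $1+e_if\partial$ is an $R$-algebra automorphism of $A$ of order dividing $p$.

For $n\ge 1$ and a power $N\ge p$ of $p$, define
$$G(n,N)=\langle\, 1+e_if\partial \mid 1\le i\le n,\ f\in O_N\,\rangle .$$
Let $W_N^1\supseteq W_N^2\supseteq\cdots$ be the lower central series of the Lie algebra $W_N=O_N\partial$. For non-empty $S\subseteq\{1,\ldots,n\}$ put $L_S=e_SW_N^{|S|}$, and let
$$L_c=\bigoplus_{|S|=c}L_S,\qquad L=\bigoplus_{c\ge 1}L_c.$$

\begin{lemma}
\label{l:structure}
Let $G=G(n,N)$.
\begin{enumerate}[(a)]
\item $G$ is a finite $p$-group, and $\gamma_c(G)$ is generated by the sets $1+L_S$ with $|S|\ge c$.
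\item $G$ acts faithfully on $R_n\otimes O_N$.
\item $D_c(G)=\gamma_c(G)$ for all $c$, and $L_p(G)\cong L$. Here the bracket and the $p$-map of $L$ are the commutator and the $p$-th power of operators.
\item $G$ is a product of $n$ elementary abelian normal subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,a'\in L_S$ and $b\in L_T$. Any product of these operators that has two factors from $L_S$, or two from $L_T$, is zero. Therefore
$$(1+a)(1+a')=1+a+a',\qquad [1+a,1+b]=1+ab-ba.$$
The operator $ab-ba$ lies in $L_{S\cup T}$ if $S\cap T=\emptyset$, and is zero otherwise. Moreover, if $i\notin S$, then $L_{S\cup\{i\}}$ is spanned by the brackets of elements of $L_S$ with elements of $L_{\{i\}}$. This gives the description of $\gamma_c(G)$. In particular, $\gamma_{n+1}(G)=1$, and (a) follows.

Let $\mathcal{E}_c$ be the set of $R$-linear operators that map $A$ into $\m^cA$. Then $\mathcal{E}_c\mathcal{E}_d\subseteq\mathcal{E}_{c+d}$. By (a), every $g\in\gamma_c(G)$ has the form $\prod_{|S|=c}(1+a_S)\cdot g'$ with $a_S\in L_S$ and $g'\in\gamma_{c+1}(G)$. Thus
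$$g\equiv 1+a \pmod{\mathcal{E}_{c+1}},\qquad a=\sum_{|S|=c}a_S\in L_c.$$
If $a=0$, then $g\in\gamma_{c+1}(G)$. If $a\neq 0$, then $a(x^{(1)})$ is non-zero and homogeneous of degree $c$, so $g(x^{(1)})-x^{(1)}\notin\m^{c+1}A$. Hence only the identity of $G$ fixes $x^{(1)}$, which proves (b). It also follows that $\gamma_c(G)=G\cap(1+\mathcal{E}_c)$, and that $g\mapsto a$ induces an isomorphism $\gamma_c(G)/\gamma_{c+1}(G)\to L_c$.

With $g$ and $a$ as above, we have
$$g^p=1+(g-1)^p\equiv 1+a^p\pmod{\mathcal{E}_{pc+1}}.$$
Thus $\gamma_c(G)^p\le\gamma_{pc}(G)$, whence $D_c(G)=\gamma_c(G)$ for all $c$. Similarly, if $h\in\gamma_d(G)$ corresponds to $b\in L_d$, then $[g,h]\equiv 1+ab-ba$ modulo $\mathcal{E}_{c+d+1}$. Since $a^p$ and $ab-ba$ are homogeneous operators, they are the elements of $L_{pc}$ and $L_{c+d}$ that correspond to $g^p$ and $[g,h]$. So the linear isomorphism $L_p(G)\to L$ preserves brackets and $p$-th powers of homogeneous elements. By Jacobson's formula it preserves all $p$-th powers, and (c) is proved.

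Finally, the elements $g\in G$ with $(g-1)A\subseteq e_iA$ form a normal subgroup. Any two of them satisfy $(g-1)(h-1)=0$, so this subgroup is elementary abelian. Each defining generator of $G$ lies in such a subgroup for some $i\le n$. This proves (d).
\end{proof}

\begin{lemma}
\label{l:contain}
Any finitely many operators of the form $1+e_if\partial$, where $f\in A$, lie in a common group $G(n,N)$.
\end{lemma}

\begin{proof}
Such an operator is a finite product of operators $1+e_Su\partial$ with $i\in S$ and $u\in O$. The map $\partial$ is surjective on $O$, and $[\partial,v\partial]=(\partial v)\partial$ for $v\in O$. Hence $u\partial\in W_N^{|S|}$ for all sufficiently large $N$. Now apply Lemma \ref{l:structure}\,(a).
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

\noindent
By Lemma \ref{l:structure}, the groups $G(n,N)$ have properties (1) and (2). We verify (3) and (4), and then show that every finite $p$-group occurs as a section of one of them.

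\subsection{The Lie identities}
\label{ss:identities}

In view of Lemma \ref{l:structure}\,(c), properties (3) and (4) are consequences of the next lemma. Its second part is a well-known identity of vector fields in one variable.

\begin{lemma}
\label{l:identities}
The operators $f\partial$ with $f\in\m A$ satisfy $(f\partial)^{p^2}=0$ and the standard identity of Theorem \ref{t:main}\,(4).
\end{lemma}

\begin{proof}
Put $a=f\partial$. For $u\in A$ and $j\ge 0$ we have
$$a(f^ju)=j(\partial f)f^ju+f^{j+1}\partial u.$$
Thus $a$ preserves $f^jA$ and acts on $f^jA/f^{j+1}A$ as multiplication by $j\,\partial f$. Every element of $\m A$ has zero $p$-th power. Applying this to $\partial f$, we get $a^p(f^jA)\subseteq f^{j+1}A$. Applying it to $f$, we get $a^{p^2}(A)\subseteq f^pA=0$.

Now let $a_i=f_i\partial$ for $0\le i\le 4$. The alternating sum in the standard identity equals $g\partial$, where $g$ is a linear combination of the products
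$$(\partial^{k_0}f_0)(\partial^{k_1}f_1)\cdots(\partial^{k_4}f_4),\qquad k_0+\cdots+k_4=4,$$
with universal integer coefficients. These coefficients change sign when two of $k_1,\ldots,k_4$ are interchanged. As $0+1+2+3>4$, two of $k_1,\ldots,k_4$ are always equal. So all the coefficients are zero.
\end{proof}

\subsection{Wreath products}
\label{ss:wreath}

The main step is the following.

\begin{proposition}
\label{p:wreath}
For all $n$ and $N$ there exist $n'$ and $N'$ such that $G(n,N)\wr C_p$ is a section of $G(n',N')$.
\end{proposition}

\begin{proof}
Choose a power $M$ of $p$ with $M\ge N+n$. Put
$$m_i=(p-1)p^{i-1}M\quad(1\le i\le n),\qquad r=m_1+\cdots+m_n.$$
Let $\sigma_s$ be the $s$-th elementary symmetric polynomial in $e_{n+1},\ldots,e_{n+r}$. The elements $\sigma_0=1,\sigma_1,\ldots,\sigma_r$ are linearly independent, $\sigma_s=0$ for $s>r$, and
\begin{equation}
\label{eq:sigma}
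\sigma_s\sigma_{s'}=\binom{s+s'}{s}\sigma_{s+s'}.
\end{equation}
Let $K$ be the group generated by the operators
\begin{align*}
t&=\prod_{j=n+1}^{n+r}(1+e_j\partial)=\sum_{s\ge 0}\sigma_s\partial^s,\\
h_{i,f}&=1+e_i\bigl(\sigma_{m_i}-x^{(m_i)}\bigr)f\partial\qquad(1\le i\le n,\ f\in O_N).
\end{align*}
By Lemma \ref{l:contain}, $K$ is a subgroup of some $G(n',N')$. The factors of $t$ commute, so $t^p=1$. We construct a homomorphism of $K$ onto $G(n,N)\wr C_p$ in four steps.

\smallskip
{\it Step 1: changing the coefficients.}
Let $B$ be the algebra spanned by all $\sigma_s$, and let $I$ be spanned by those $\sigma_s$ with $M\nmid s$. If $M\nmid s$ and $M\mid s+s'$, then $p$ divides $\binom{s+s'}{s}$. Hence $I$ is an ideal of $B$. The generators of $K$ act on $R_n\otimes B\otimes O$, and they are linear over $R_n\otimes B$. So $K$ acts by algebra automorphisms on $\bar R\otimes O$, where
$$\bar R=R_n\otimes B/I.$$
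Write $C=\bar R\otimes Y_M$, so that $\bar R\otimes O=O_M\otimes C$. On this algebra $t$ acts as $\sum_s\sigma_{sM}\partial^{sM}$. By \eqref{eq:der}, it fixes $O_M$ pointwise and induces an $\bar R$-algebra automorphism $\tau$ of $C$. As $\tau(x^{(M)})=x^{(M)}+\sigma_M$ and $M\le r$, the order of $\tau$ is $p$.

\smallskip
{\it Step 2: passing to a subquotient.}
Consider the subspaces
$$U=O_N\otimes C,\qquad J=\sum_{S\subseteq\{1,\ldots,n\}}\ \sum_{M-|S|\le a<M}e_Sx^{(a)}C$$
of $O_M\otimes C$. Both are $t$-invariant. Every index $a$ that occurs in $J$ satisfies $a\ge M-n\ge N$, so $U\cap J=0$.

Apply $h_{i,f}-1$ to a summand $e_Sx^{(a)}C$ of $J$. The result is zero if $i\in S$. Otherwise, by \eqref{eq:der}, it lies in $e_{S\cup\{i\}}fx^{(a-1)}C$. Since $f\in O_M$, the element $fx^{(a-1)}$ is a linear combination of the $x^{(b)}$ with $M-|S|-1\le b<M$. Thus $J$ is $K$-invariant.

Next let $u\in O_N$ and $y\in C$. By \eqref{eq:der} we have $e_ifu\,\partial y\in e_ix^{(M-1)}C\subseteq J$. Hence
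\begin{equation}
\label{eq:linear}
h_{i,f}(uy)\equiv\Bigl(u+e_i\bigl(\sigma_{m_i}-x^{(m_i)}\bigr)f\,\partial u\Bigr)y\pmod J.
\end{equation}
So $K$ acts on $(U\oplus J)/J$, which we identify with the free $C$-module $O_N\otimes C$ of rank $N$. The action of $h_{i,f}$ is $C$-linear by \eqref{eq:linear}, and $t$ acts as $1\otimes\tau$. We obtain a homomorphism
$$K\longrightarrow\GL_N(C)\rtimes\langle\tau\rangle,\qquad t\mapsto\tau,\quad h_{i,f}\mapsto 1+e_i\bigl(\sigma_{m_i}-x^{(m_i)}\bigr)X_f,$$
where $X_f$ is the matrix of $f\partial$ on $O_N$.

\smallskip
{\it Step 3: evaluation.}
For $j\in\F$ define an $\bar R$-linear map $\varepsilon_j\colon C\to\bar R$ by
$$\varepsilon_j(x^{(sM)})=j^s\sigma_{sM},$$
where $0^0=1$. It is a ring homomorphism by \eqref{eq:sigma}. Furthermore,
$$\varepsilon_j\tau(x^{(sM)})=\sum_{a=0}^sj^{s-a}\sigma_{aM}\sigma_{(s-a)M}=\sum_{a=0}^s\binom{s}{a}j^{s-a}\sigma_{sM}=(j+1)^s\sigma_{sM},$$
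that is, $\varepsilon_j\tau=\varepsilon_{j+1}$. The family $(\varepsilon_j)_{j\in\F}$ therefore defines a homomorphism
$$\GL_N(C)\rtimes\langle\tau\rangle\longrightarrow\GL_N(\bar R)\wr C_p$$
that takes $\tau$ to a generator of the top group. Since $m_i/M$ is a positive multiple of $p-1$, the element $\varepsilon_j(\sigma_{m_i}-x^{(m_i)})$ equals $\sigma_{m_i}$ for $j=0$, and is zero for $j\neq 0$. Thus $h_{i,f}$ is mapped to the element
$$(1+e_i\sigma_{m_i}X_f,1,\ldots,1)$$
of the base group. It follows that the image of $K$ is $H\wr C_p$, where $H$ is the subgroup of $\GL_N(\bar R)$ generated by all $1+e_i\sigma_{m_i}X_f$.

\smallskip
{\it Step 4: identifying $H$.}
Consider the algebra homomorphism $R_n\to\bar R$ given by $e_i\mapsto e_i\sigma_{m_i}$. Each $m_i$ has one non-zero digit in base $p$, and these digits occupy different positions. By \eqref{eq:sigma}, the image of $e_S$ is thus $e_S\sigma_{m(S)}$, where $m(S)=\sum_{i\in S}m_i$. As $M\mid m(S)$ and $m(S)\le r$, we have $\sigma_{m(S)}\notin I$. So these images are linearly independent, and we get an embedding $\GL_N(R_n)\to\GL_N(\bar R)$. By Lemma \ref{l:structure}\,(b), the matrices $1+e_iX_f$ generate a copy of $G(n,N)$, and the embedding maps this copy onto $H$.
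\end{proof}

\subsection{Conclusion}
\label{ss:conclusion}

If $P$ is a section of $H$, then $P\wr C_p$ is a section of $H\wr C_p$. By Proposition \ref{p:wreath} and induction, every iterated wreath product $(\cdots(C_p\wr C_p)\wr\cdots)\wr C_p$ is a section of some $G(n,N)$. These wreath products are the Sylow $p$-subgroups of the symmetric groups of $p$-power degree, so every finite $p$-group embeds in one of them. This proves Theorem \ref{t:main}.

\begin{proof}[Proof of Corollary \ref{c:free}]
Let $F$ be the free group on $a,b$, and put $P_k=F/D_k(F)$. By Theorem \ref{t:main} there are groups $G_k$ with properties (1)--(4), and elements $a_k,b_k\in G_k$, such that $a_k\mapsto a$, $b_k\mapsto b$ defines a homomorphism of $\langle a_k,b_k\rangle$ onto $P_k$.

As $\bigcap_kD_k(F)=1$, the restricted direct product of the $G_k$ satisfies no non-trivial law. The Lie ring of its lower central series is $\bigoplus_kL_p(G_k)$, which is $p^2$-Engel by property (3). This gives (1).

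In the pro-$p$ group $\prod_kG_k$, the elements $(a_k)$ and $(b_k)$ freely generate a free pro-$p$ subgroup. The closed Zassenhaus filtration of the product has terms $\prod_kD_c(G_k)$, so its restricted Lie algebra embeds in $\prod_kL_p(G_k)$. This gives (2).
\end{proof}

\section{Proof of Theorem \ref{t:bounds}}
\label{s:bounds}

\subsection{The upper bound}
\label{ss:upper}

There is a power $C=C(q)$ of $p$ such that, in every finite $p$-group satisfying $[x,y]^q=1$, a product of two commutators has order dividing $C$. Otherwise a Cartesian product of such groups would contain a product of two commutators that has infinite order, contrary to Theorem \ref{t:known}\,(3).

In a $d$-generator nilpotent group, every element of the derived subgroup is a product of $d$ commutators \cite[Lemma 1.23]{DDMS}. Let $G$ be a finite $p$-group satisfying $[x,y]^q=1$, and let $a,b\in G$ satisfy $a^m=b^m=1$. Then $(ab)^m$ lies in $\langle a,b\rangle'$, so it is a product of two commutators, and $(ab)^{mC}=1$. By induction on $j$, a product of $2^j$ commutators of $G$ has order dividing $qC^j$. Taking $j=\lceil\log_2d\rceil$ proves Theorem \ref{t:bounds}\,(1).

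\subsection{A prescribed power map}
\label{ss:power}

The next lemma is a variant of a construction of Malestein and Putman \cite{MP19}.

\begin{lemma}
\label{l:power}
Let $T=\F^6$, and let $\phi\colon T\to\F$ be a non-zero function such that $\phi(\lambda s)=\lambda\phi(s)$ for all $\lambda\in\F$ and $s\in T$. Then there exist a finite $p$-group $P$, an epimorphism $\pi\colon P\to T$, and a central element $z\in\ker\pi$ of order $p$, such that for all $y\in P$:
\begin{enumerate}[(a)]
\item $y^{p^3}=z^{\phi(\pi(y))}$,
\item if $\pi(y)\neq 0$, then $y^{p^2}\notin\langle z\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi$ as a polynomial of degree less than $p$ in each variable. The degrees of its monomials are positive, congruent to $1$ modulo $p-1$, and at most $6(p-1)\le p^3$. Raising a positive exponent by $p-1$ does not change the function, so $\phi$ is also given by a homogeneous polynomial of degree $p^3$. Hence there is a non-zero linear form $\psi$ on $T^{\otimes p^3}$ with $\psi(s^{\otimes p^3})=\phi(s)$ for all $s\in T$.

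Factor the tensor algebra of $T$ by $\ker\psi$ and by all components of degree greater than $p^3$. Let $\mathfrak{j}$ be the ideal of elements of the quotient with zero constant term. Put $P=1+\mathfrak{j}$, let $\pi$ take the component of degree one, and let $z=1+u_0$, where $u_0$ has degree $p^3$ and $\psi(u_0)=1$. Both claims follow from $(1+u)^{p^k}=1+u^{p^k}$.
\end{proof}

\subsection{The lower bound}
\label{ss:lower}

Write $q=p^3r$, so that $r\ge p$. Let $\Lambda$ be the exterior square of the free $\Z/r$-module with basis $b_1,\ldots,b_4$. Let $Q$ be the set $(\Z/r)^4\times\Lambda$ with the multiplication
$$(u,\alpha)(v,\beta)=\Bigl(u+v,\ \alpha+\beta+\sum_{i<j}u_iv_j\,b_i\wedge b_j\Bigr).$$
Then $Q'=\Lambda$ is central, and the commutators of $Q$ are the bivectors $u\wedge v$. Put $T=(r/p)\Lambda$, and identify it with $\bigwedge^2\F^4\cong\F^6$. By the Smith normal form, a non-zero bivector $u\wedge v$ equals $p^iu'\wedge v'$, where $u',v'$ are part of a basis. So if a commutator of $Q$ has order $n>1$, then its $(n/p)$-th power is a non-zero decomposable element of $T$.

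Choose $\phi$ as in Lemma \ref{l:power} so that it is non-zero precisely on the non-zero decomposable elements of $T$, and let $P$, $\pi$, $z$ be given by that lemma. The Kaloujnine--Krasner embedding $Q\to T\wr(Q/T)$ maps the central subgroup $T$ onto the constant functions. Let $\widetilde Q$ be the preimage of $Q$ in $P\wr(Q/T)$. It contains the constant function with value $z$, which we also call $z$.

Let $\zeta$ be a primitive complex $p$-th root of unity, and let $V_0$ be the $\Z[\zeta]P$-module induced from the character $z\mapsto\zeta$ of $\langle z\rangle$. The group $\widetilde Q$ acts monomially on the free $\Z[\zeta]/(r)$-module
$$V=(V_0/rV_0)^{Q/T},$$
whose coordinate lines are indexed by $(P/\langle z\rangle)\times(Q/T)$. Put $G=V\rtimes\widetilde Q$. Then
\begin{equation}
\label{eq:norm}
(v,c)^k=\bigl((1+c+\cdots+c^{k-1})v,\ c^k\bigr)\qquad(v\in V,\ c\in\widetilde Q).
\end{equation}

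We claim that $G$ satisfies $[x,y]^q=1$. Let $(v,c)$ be a commutator, and let $n$ be the order of the image of $c$ in $Q$. If $n=1$, then $c$ lies in the base group and has all its coordinates in $\ker\pi$. So $c^{p^3}=1$ and $(v,c)^{p^3r}=1$. If $n>1$, then $c^{n/p}$ lies in the base group, and $\pi$ maps all its coordinates to the same non-zero decomposable $s\in T$. By Lemma \ref{l:power}\,(a), $c^{np^2}=z^{\phi(s)}$, and this element acts on $V$ as a primitive $p$-th root of unity $\zeta_1$. Therefore $c^{np^3}=1$, and on $V$ we have
$$\sum_{0\le i<np^3}c^i=(1+\zeta_1+\cdots+\zeta_1^{p-1})\sum_{0\le i<np^2}c^i=0.$$
By \eqref{eq:norm}, $(v,c)^{np^3}=1$. As $n$ divides $r$, the claim follows.

Now lift the elements $(b_i,0)$ of $Q$ to $a_i\in\widetilde Q$, and put $g=[a_1,a_2][a_3,a_4]$. The element $g^{r/p}$ lies in the base group, and $\pi$ maps all its coordinates to $b_1\wedge b_2+b_3\wedge b_4\in\bigwedge^2\F^4$, which is not decomposable. By Lemma \ref{l:power}, $g^{p^2r}=1$ and no coordinate of $g^{pr}$ lies in $\langle z\rangle$. Thus $g$ has order $k=p^2r$, and $\langle g\rangle$ permutes the coordinate lines of $V$ freely. If $v$ is a basis vector, then $(1+g+\cdots+g^{k-1})v$ consequently has additive order $r$. By \eqref{eq:norm}, the order of $(pv,g)$ is
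$$k\cdot r/p=pr^2=q^2/p^5.$$
Since $\zeta-1$ divides $p$, the vector $pv$ is the commutator of $z$ with some $v'\in V$. Hence $(pv,g)$ lies in the derived subgroup of $\langle a_1,a_2,a_3,a_4,z,v'\rangle$. This proves Theorem \ref{t:bounds}\,(2).

\end{document}
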